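\documentclass[10pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{slashed}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{sketch}{Sketch of main result}

\newcommand{\us}{\underline{s}}
\newcommand{\uf}{\underline{f}{}_0}
\newcommand{\uh}{\underline{h}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uk}{\underline{\kappa}}
\newcommand{\uH}{\underline{\mathcal{H}}}
\newcommand{\sg}{\slashed{g}}
\newcommand{\cg}{\mathring{g}}
\newcommand{\cn}{\mathring{\nabla}}
\newcommand{\cD}{\mathring{\Delta}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\W}{\mathrm{W}}
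\renewcommand{\d}{\mathrm{d}}

\title[Marginally trapped surfaces near the Schwarzschild horizon]{A short construction of marginally trapped surfaces near the Schwarzschild horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Le proved that in a perturbation of the Schwarzschild spacetime, each nearly spherically symmetric incoming null hypersurface carries a locally unique marginally trapped surface, with the same Sobolev regularity as the initial section of the hypersurface. We give a short proof of this theorem. One pointwise estimate along the null generators controls the hypersurface on all its small sections at once. Existence then follows from Schauder's fixed point theorem, and uniqueness from the maximum principle. The uniqueness holds among all closed surfaces in the hypersurface, with no smallness condition.
\end{abstract}
\maketitle
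\tableofcontents

\section{Introduction}\label{sec 1}
\noindent
The exterior of the Schwarzschild black hole of mass $m$ has the metric
\begin{align*}
g_S=-\Big(1-\frac{2m}{r}\Big)\d t^2+\Big(1-\frac{2m}{r}\Big)^{-1}\d r^2+r^2\cg,
\end{align*}
where $\cg$ is the round metric of the unit sphere $\Sp$. It extends smoothly across the event horizon $r=2m$. The spheres of symmetry inside the black hole are trapped in the sense of Penrose \cite{Pe}, and the sections of the horizon are the borderline case.

\begin{definition}
A spacelike surface is marginally trapped if its expansion is identically zero along one future null normal and is non-positive along the other.
\end{definition}

Such surfaces underlie the quasi-local notions of the boundary of a black hole, among them the apparent horizon \cite{HE} and the dynamical horizon \cite{AK}. Their persistence under a stability condition was studied in \cite{AMS}, and their uniqueness in a dynamical horizon in \cite{AG}. For a perturbation of the Schwarzschild metric, which need not be vacuum, Le \cite[theorem 10.9]{L1} parameterised the marginally trapped surfaces near the horizon by incoming null hypersurfaces. Our purpose is to give a short, self-contained proof of that theorem.

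\begin{sketch}
Let $g$ be $\epsilon$-close to $g_S$ in $C^{n+2}$ near a section of the horizon. Let $\uH$ be an incoming null hypersurface whose initial section is close to a sphere of symmetry in $\W^{n+2,p}$. Then $\uH$ contains exactly one closed marginally trapped surface. It is the graph of a function of size $O(\epsilon)$ in $\W^{n+2,p}$.
\end{sketch}

The precise statement is theorem \ref{thm main}. We describe $\uH$ by a function $\uh$, and a section of $\uH$ by a function $f$ on $\Sp$. The outgoing null expansion $\Theta[f]$ of the section is an elliptic expression in $f$, whose coefficients contain two derivatives of $\uh$ \emph{restricted to the unknown section}. This restriction is the source of the difficulty. A Sobolev bound for $\uh$ on the coordinate spheres does not by itself give the same bound on other sections, and we have no derivative to spare.

In \cite{L1} the restriction is controlled by transport equations along a family of surfaces which ends at the given section. Further systems control the differences between two sections, their linearisations and the errors of the linearisations, and these feed an iteration of Newton type. The proof below needs none of these systems. It has three parts.
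\begin{enumerate}[label=\roman*.]
\item \emph{Estimate of the null hypersurface in section \ref{sec 3}}. We bound the derivatives of $\uh$, up to the top order, pointwise by the derivatives of the data at the foot of the null generator. The bound on a section is then a change of variables in an integral. The equation for $\uh$, and its Sobolev estimates on the coordinate spheres, are in \cite{L2}. Our tool is the classical method of characteristics.

\item \emph{Formula of the null expansions in section \ref{sec 4}}. Full formulae for the expansion of a graph in a null hypersurface are given in \cite{KLR}, \cite{An}, \cite{L1}. We compute it only at the critical points of $f$, and rotational symmetry shows that the rest is small. The comparison of $\Theta$ with the operator $1-\cD$ is taken from \cite{L1}.

\item \emph{Construction of the surface in section \ref{sec 5}}. Schauder's theorem asks only for a bound on each single section, so no Sobolev estimate of differences is needed. For uniqueness we use the standard argument of touching surfaces, as in \cite{AG}, \cite{AMS}, \cite{RS}.
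\end{enumerate}

Several other works construct marginal surfaces in null hypersurfaces. An \cite{An} and An--He \cite{AH} solve the elliptic equation on the leaves of a given null foliation, in gravitational collapse and in perturbations of Kerr. Alexakis \cite{Al} deforms a given marginal surface in a vacuum perturbation of Schwarzschild. Roesch--Scheuer \cite{RS} use a mean curvature flow in a smooth null hypersurface, a method developed further in \cite{LS}. What is particular to the theorem of \cite{L1} is that $\uH$ has only finite Sobolev regularity, and that the surface attains this regularity with a uniform bound. We use no result of these papers. The further properties of the parameterisation map in \cite[section 11]{L1} are not discussed here.

\section{Perturbed Schwarzschild metric in double null coordinates}\label{sec 2}
We adopt the setting of \cite[section 2]{L1}. All hypotheses and conclusions there are invariant under scaling, so we take $r_0=2m=1$. Fix $0<\kappa,\uk\leq0.1$ and let
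\begin{align*}
M=\{(\us,s,\vartheta):\ |\us|<\uk,\ |s|<\kappa,\ \vartheta\in\Sp\}.
\end{align*}
Consider on $M$ a metric of the form
\begin{align*}
g=2\Omega^2(\d s\otimes\d\us+\d\us\otimes\d s)+\sg_{ij}(\d\vartheta^i-b^i\d s)\otimes(\d\vartheta^j-b^j\d s),
\end{align*}
with Levi-Civita connection $\nabla$. In terms of $L=\partial_{\us}$ and $\uL=\partial_s+b^i\partial_i$, its inverse is
\begin{align}\label{eqn inverse}
g^{-1}=\frac{1}{2\Omega^2}(L\otimes\uL+\uL\otimes L)+\sg^{ij}\partial_i\otimes\partial_j.
\end{align}
The null vectors $L$ and $-\uL$ are future directed. The expansion of the coordinate spheres along the outgoing null vector $\nabla s=L/(2\Omega^2)$ is
\begin{align*}
\tau=\sg^{ij}\nabla^2s(\partial_i,\partial_j)=\frac{1}{4\Omega^2}\sg^{ij}\partial_{\us}\sg_{ij}.
\end{align*}

The Schwarzschild metric has $b=0$, $\sg_S=r^2\cg$ and
\begin{align*}
\Omega_S^2=\frac{1+s}{r}e^{\us+s+1-r},\qquad (r-1)e^{r-1}=se^{\us+s}.
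\end{align*}
Thus $r=1$ on the horizon $s=0$, and $0.8<r<1.2$ on $M$. Differentiation gives $\partial_sr=\Omega_S^2$ and $\partial_{\us}r=(r-1)/r=s\Omega_S^2/(1+s)$. Hence
\begin{align}\label{eqn tau}
\tau_S=\frac{s}{r(1+s)},\qquad \partial_s\tau_S=\frac{1}{r(1+s)^2}-\frac{r-1}{r^3}>0.4\quad\text{on }M.
\end{align}

Let $\cn$ and $\cD$ be the connection and the Laplacian of $\cg$. Tensors on $\Sp$ are measured with $\cg$, and $C^k$ norms on $M$ are formed with $\cn,\partial_s,\partial_{\us}$. Throughout, $n$ is an integer, $p<\infty$, and
\begin{align*}
n\geq2,\ p>2\qquad\text{or}\qquad n\geq3,\ p>1.
\end{align*}

\begin{definition}\label{def perturbation}
The metric $g$ is an $\epsilon$-perturbation of $g_S$ if $\log\Omega-\log\Omega_S$, $b$ and $\sg-\sg_S$ all have $C^{n+2}(M)$ norm at most $\epsilon$.
\end{definition}

These bounds are part of \cite[definition 2.3]{L1}, and we need none of its other conditions. From now on $g$ is an $\epsilon$-perturbation with $\epsilon\leq\delta$, where $\delta>0$ is sufficiently small depending only on $n,p$. The constants denoted by $C$, and those implied by $O(\cdot)$, also depend only on $n,p$.

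Write $\Vert\cdot\Vert_k$ for the norm of $\W^{k,p}(\Sp)$ and set $N=\max\{n,3\}$. We use the following standard facts, for which see \cite[chapters 7, 9]{GT} and \cite[chapter 13]{Ta}.
\begin{enumerate}[label=(\Alph*)]
\item\label{fact A} $\W^{n+2,p}$ embeds in $C^N$. A uniform limit of functions in a closed ball of $\W^{k,p}$ lies in that ball. In particular, closed balls of $\W^{n+2,p}$ are compact in $C^2$.
\item\label{fact B} The operator $1-\cD:\W^{n+2,p}\to\W^{n,p}$ is an isomorphism.
\item\label{fact C} Since $np>2$, the space $\W^{n,p}$ is an algebra and Moser's composition estimate holds. Namely, let $U$ be a tuple of tensor fields with $\Vert U\Vert_n\leq C$. Let $\Phi(\vartheta,U)$ be $C^{n+1}$ on a fibrewise convex set which contains $0$ and the values of $U$. Then
\begin{align*}
\Vert\Phi(\cdot,U)\Vert_n\leq C\big(\Vert\Phi(\cdot,0)\Vert_{C^n}+\Vert\Phi\Vert_{C^{n+1}}\Vert U\Vert_n\big).
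\end{align*}
\end{enumerate}

\section{Estimate of the incoming null hypersurface}\label{sec 3}
In this section we construct the null hypersurface and estimate it on its sections. Let $\uf$ be a function on $\Sp$ with
\begin{align}\label{eqn data}
|\uf|<\uk,\qquad\Vert\d\uf\Vert_{n+1}\leq\delta.
\end{align}
The first condition just says that the initial section $\{\us=\uf(\vartheta),\,s=0\}$ lies in $M$. The incoming null hypersurface through this section is sought as a graph
\begin{align*}
\uH=\{\us=\uh(s,\vartheta)\}\quad\text{over the cylinder}\quad Q=(-\kappa,\kappa)\times\Sp.
\end{align*}
By \eqref{eqn inverse}, the graph is null and passes through the initial section exactly when
\begin{align}\label{eqn eikonal}
\partial_s\uh=-b^i\uh_i+\Omega^2\sg^{ij}\uh_i\uh_j,\qquad\uh(0,\cdot)=\uf.
\end{align}
Here $\uh_i=\partial_i\uh$, and the coefficients are evaluated at $(\uh,s,\vartheta)$. The null generators of $\uH$ project to the integral curves of
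\begin{align*}
Z=\partial_s+(b^i-2\Omega^2\sg^{ij}\uh_j)\partial_i.
\end{align*}
Denote by $y(s,\vartheta)\in\Sp$ the point where the integral curve through $(s,\vartheta)$ meets $s=0$.

\subsection{Pointwise estimate along the generators}
Let $D$ be the connection of the product metric $\d s^2+\cg$ on $Q$, and set
\begin{align*}
m_k=\Big(\sum_{j=1}^k|D^j\uh|^2\Big)^{1/2},\qquad\mu_k=\sum_{j=1}^k|\cn^j\uf|.
\end{align*}
By \ref{fact A} and \eqref{eqn data}, $\mu_N\leq C\delta$ everywhere.

\begin{lemma}\label{lem pointwise}
Suppose that $g$ and $\uf$ are smooth. Then \eqref{eqn eikonal} has a smooth solution on $Q$. Its values lie in the range of $\uf$, and
\begin{align}\label{eqn pointwise}
m_k(s,\vartheta)\leq C\mu_k(y(s,\vartheta)),\qquad1\leq k\leq n+2.
\end{align}
\end{lemma}
\begin{proof}
By the method of characteristics \cite[section 3.2]{Ev}, a smooth solution exists for small $|s|$. It can be continued as long as $m_2$ stays bounded and $\uh$ stays in a compact subset of $(-\uk,\uk)$. The latter is automatic: equation \eqref{eqn eikonal} says that $\uh$ is constant along the field $\partial_s+(b^i-\Omega^2\sg^{ij}\uh_j)\partial_i$, so $\uh$ takes only values of $\uf$.

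It therefore suffices to prove \eqref{eqn pointwise} on any interval around $s=0$ on which $m_N\leq1$. Indeed, the case $k=N$ improves this bound to $m_N\leq C\delta\leq\frac12$, and the lemma follows by continuity.

Call a contraction
\begin{align*}
A*D^{j_1}\uh*\dots*D^{j_l}\uh,\qquad|A|\leq C,\quad l\geq1,\quad j_i\geq1,
\end{align*}
a product of weight $\sum_i(j_i-1)$. If the weight is at most $n+2$, then at most one $j_i$ exceeds $N$, because $2N>n+2$. All other factors are bounded by $1$. So such a product is bounded by $Cm_k$ whenever all $j_i\leq k$.

Apply $D^k$ to \eqref{eqn eikonal}, where $1\leq k\leq n+2$. The terms with $k+1$ derivatives on $\uh$ add up to $D_ZD^k\uh$, apart from curvature terms which arise from reordering the derivatives. These curvature terms, and all remaining terms, are products of weight at most $k$ with all $j_i\leq k$. Hence $|D_ZD^k\uh|\leq Cm_k$. It follows that $|Z(m_k^2)|\leq Cm_k^2$, and Gronwall's inequality gives
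\begin{align*}
m_k(s,\vartheta)\leq Cm_k(0,y(s,\vartheta)).
\end{align*}

It remains to bound $m_k$ at $s=0$. Differentiated $k-1$ times, \eqref{eqn eikonal} expresses each component of $D^k\uh$ which contains an $s$-derivative as a sum of products of weight at most $k-1$, whose factors carry fewer $s$-derivatives. By induction on the number of $s$-derivatives, $D^k\uh|_{s=0}$ is a sum of products of weight at most $k-1$ in the tensors $\cn^j\uf$ alone. The same count of factors gives $m_k(0,\cdot)\leq C\mu_k$.
\end{proof}

\subsection{Estimate on sections}
Let $a$ be the mean value of $\uf$. We collect the quantities which enter the null expansions in the tuple
\begin{align*}
\bh=(\uh-a,\ D\uh,\ D^2\uh).
\end{align*}
Its components are regarded as tensor fields on $\Sp$ depending on $s$. For $f:\Sp\to(-\kappa,\kappa)$, write $\bh_f(\vartheta)=\bh(f(\vartheta),\vartheta)$.

\begin{proposition}\label{pro section}
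Assume \eqref{eqn data}. Then \eqref{eqn eikonal} has a unique $C^2$ solution on $Q$, its graph $\uH$ lies in $M$, and
\begin{enumerate}[label=\alph*.]
\item $\bh$ is bounded by $C\delta$ and is Lipschitz with constant $C\delta$;
\item $\Vert\bh_f\Vert_n\leq C\delta$ for every $f$ with $|f|<\kappa$ and $\Vert f\Vert_{n+2}\leq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose first that $g$ and $\uf$ are smooth. By lemma \ref{lem pointwise}, $m_3\leq m_N\leq C\delta$, and $|\uh-a|$ is at most the oscillation of $\uf$, which is $O(\delta)$. This proves a.

The field $Z-\partial_s$ is $O(\delta)$ in $C^1$, so $y$ is $C\delta$-close in $C^1$ to the projection $Q\to\Sp$. Since $|\d f|\leq C$, the map
\begin{align*}
Y:\Sp\to\Sp,\qquad Y(\vartheta)=y(f(\vartheta),\vartheta),
\end{align*}
is $C\delta$-close to the identity in $C^1$. It is thus a local diffeomorphism with Jacobian at least $\frac12$, and a diffeomorphism because $\Sp$ is compact and simply connected. The derivatives of $f$ up to order $n$ are bounded by \ref{fact A}. So the chain rule and \eqref{eqn pointwise} give
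\begin{align*}
\sum_{k=0}^n|\cn^k\bh_f|(\vartheta)\leq C\delta+Cm_{n+2}(f(\vartheta),\vartheta)\leq C\delta+C\mu_{n+2}(Y(\vartheta)).
\end{align*}
Take the $L^p$ norm and change variables by $Y$. As $\Vert\mu_{n+2}\Vert_{L^p}\leq C\delta$, this proves b.

In general, approximate $\uf$ in $\W^{n+2,p}$ by smooth functions. If $g$ is only $C^{n+2}$, also mollify its components, on smaller domains of the same form which exhaust $M$. The hypotheses persist with $2\delta$ in place of $\delta$. By a., a subsequence of the solutions converges in $C^2_{\mathrm{loc}}(Q)$ to a solution of \eqref{eqn eikonal}, which takes values in the range of $\uf$ and satisfies a. The corresponding tuples $\bh_f$ converge uniformly, so b.\ passes to the limit by \ref{fact A}. Finally, the difference of two $C^2$ solutions satisfies a homogeneous linear transport equation with zero data, and hence vanishes.
\end{proof}

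\section{Formula of the null expansions}\label{sec 4}
In this section we compute the two null expansions of a section $\Sigma_f=\uH\cap\{s=f(\vartheta)\}$. It is the common zero set of the functions
\begin{align*}
v=\us-\uh(s,\vartheta),\qquad w=s-f(\vartheta).
\end{align*}
The vector $-\nabla v$ is the future null generator of $\uH$.

\subsection{The incoming null expansion}
\begin{lemma}\label{lem incoming}
Every spacelike $C^2$ surface in $\uH$ has negative expansion along $-\nabla v$.
\end{lemma}
\begin{proof}
For $X$ tangent to $\uH$ we have $g(\nabla v,X)=0$ and $\nabla^2v(\nabla v,X)=\frac12X\big(g(\nabla v,\nabla v)\big)=0$. So at a given point, $\nabla^2v$ has the same trace over all spacelike planes tangent to $\uH$. Take the plane spanned by the vectors $\partial_i+\uh_iL$. By proposition \ref{pro section}.a, the trace differs by $O(\delta)$ from its value for $g=g_S$ and $D\uh=D^2\uh=0$. That value is $\Omega_S^{-2}r^{-1}\partial_sr=1/r$. The expansion is therefore $-1/r+O(\delta)<0$.
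\end{proof}

\subsection{The outgoing null expansion}
The surface $\Sigma_f$ has the tangent vectors and induced metric
\begin{align*}
e_i=\partial_i+f_i\partial_s+(\uh_i+f_i\partial_s\uh)L,\qquad\gamma_{ij}=g(e_i,e_j).
\end{align*}
Where $\d f=0$ we have $\gamma=\sg$ and $g(\nabla v,\nabla w)=1/(2\Omega^2)$. Hence there is an absolute constant $\rho\in(0,1)$ such that $\gamma$ and $g(\nabla v,\nabla w)$ are uniformly positive whenever $|D\uh|,|\d f|\leq\rho$. We take $\delta$ so small that $|\bh|\leq\rho$. For $|\d f|\leq\rho$, the surface $\Sigma_f$ is then spacelike, and its other future null normal is
\begin{align*}
\ell=\nabla w+\lambda\nabla v,\qquad\lambda=-\frac{g(\nabla w,\nabla w)}{2g(\nabla v,\nabla w)}.
\end{align*}
Since $\nabla v$ is normal to $\Sigma_f$, the expansion along $\ell$ is
\begin{align}\label{eqn Theta}
\Theta[f]=\gamma^{ij}(\nabla^2w+\lambda\nabla^2v)(e_i,e_j).
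\end{align}
The second derivatives of $f$ enter \eqref{eqn Theta} only through the term $-\gamma^{ij}\cn^2_{ij}f$.

The value of $\Theta[f]$ at $\vartheta$ is determined by the value there of
\begin{align*}
U=(\bh_f,\ f,\ \d f,\ \cn^2f).
\end{align*}
Note that $U$ includes the coordinates $\us=a+(\uh-a)$ and $s=f$ of the point of $\Sigma_f$. We regard $U$ as an independent variable. It ranges over the convex set on which this point lies in $M$ and $D\uh$, $D^2\uh$, $\d f$, $\cn^2f$ have norm at most $\rho$.

\begin{lemma}\label{lem formula}
On this set,
\begin{align}\label{eqn formula}
\Theta[f]=\tau-\sg^{ij}\cn^2_{ij}f+V^i(\vartheta,U)f_i,
\end{align}
where $\tau$ and $\sg$ are evaluated on $\Sigma_f$, and $V$ satisfies $\Vert V\Vert_{C^{n+1}}\leq C$ and $\Vert V(\cdot,0)\Vert_{C^n}\leq C\epsilon$.
\end{lemma}
\begin{proof}
Write \eqref{eqn Theta} as $F(\xi)$ with $\xi=\d f$, holding the other components of $U$ fixed. At $\xi=0$ the vector $\nabla w=\nabla s$ is null, so $\lambda=0$. Moreover $e_i=\partial_i+\uh_iL$, $\gamma=\sg$ and $\nabla^2f(e_i,e_j)=\cn^2_{ij}f$. Since $g(\nabla s,\nabla s)\equiv0$ and $L$ is parallel to $\nabla s$, we have $\nabla^2s(L,\cdot)=0$. Therefore $F(0)=\tau-\sg^{ij}\cn^2_{ij}f$, and \eqref{eqn formula} holds with
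\begin{align*}
V^i=\int_0^1\frac{\partial F}{\partial\xi_i}(t\xi)\,\d t.
\end{align*}

By \eqref{eqn Theta}, $F$ is a fixed smooth function of $\vartheta$, $U$, and the values of $g$ and its first derivatives at the point of $\Sigma_f$. So is $V$. Definition \ref{def perturbation} thus gives $\Vert V-V_S\Vert_{C^{n+1}}\leq C\epsilon$, where $V_S$ is the smooth function formed from $g_S$. The construction of $V_S$ commutes with rotations. Hence the vector $V_S(\vartheta,0)\in T_\vartheta\Sp$ is fixed by all rotations about $\vartheta$, and must be zero.
\end{proof}

\subsection{Estimate of the outgoing null expansion}
\begin{proposition}\label{pro remainder}
If $|f|<\kappa$, $\Vert f\Vert_{C^2}\leq\rho$ and $\Vert f\Vert_{n+2}\leq1$, then
\begin{align*}
\big\Vert\Theta[f]-(1-\cD)f\big\Vert_n\leq C\epsilon+C(\delta+\Vert f\Vert_{n+2})\Vert f\Vert_{n+2}.
\end{align*}
\end{proposition}
\begin{proof}
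By \eqref{eqn tau} and \eqref{eqn formula},
\begin{align*}
\Theta[f]-(1-\cD)f=(\tau-\tau_S)+\Big(\frac{1}{r(1+f)}-1\Big)f+V^if_i+(\cg^{ij}-\sg^{ij})\cn^2_{ij}f.
\end{align*}
Proposition \ref{pro section}.b gives $\Vert U\Vert_n\leq C(\delta+\Vert f\Vert_{n+2})$. Since $\Vert\tau-\tau_S\Vert_{C^{n+1}(M)}\leq C\epsilon$, the first term is $O(\epsilon)$ in $\W^{n,p}$ by \ref{fact C}.

The coefficients of $f$, $f_i$ and $\cn^2_{ij}f$ are functions of $(\vartheta,U)$, bounded in $C^{n+1}$. At $U=0$ we have $s=0$ and $r=1$, so there they are $O(\epsilon)$ in $C^n$. By \ref{fact C}, their $\W^{n,p}$ norms on $\Sigma_f$ are at most $C(\delta+\Vert f\Vert_{n+2})$. The algebra property completes the proof.
\end{proof}

\section{Construction of the marginally trapped surface}\label{sec 5}
By lemma \ref{lem incoming}, the section $\Sigma_f$ is marginally trapped exactly when $\Theta[f]=0$. We solve this equation and then show that $\uH$ contains no other closed marginally trapped surface.

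\subsection{Existence of the solution}
We use Schauder's theorem \cite[theorem 11.1]{GT}: a continuous map of a non-empty compact convex subset of a Banach space into itself has a fixed point.

\begin{lemma}\label{lem existence}
There is a constant $c$, depending only on $n,p$, with the following property. If $c\epsilon<\kappa$, then $\Theta[f]=0$ has a solution with $\Vert f\Vert_{n+2}\leq c\epsilon$ and $\Vert f\Vert_{C^2}\leq c\epsilon$.
\end{lemma}
\begin{proof}
Define
\begin{align*}
Tf=f-(1-\cD)^{-1}\Theta[f].
\end{align*}
By \ref{fact B} and proposition \ref{pro remainder}, there is $C_1=C_1(n,p)$ such that, for $f$ as in that proposition,
\begin{align*}
\Vert Tf\Vert_{n+2}\leq C_1\epsilon+C_1(\delta+\Vert f\Vert_{n+2})\Vert f\Vert_{n+2}.
\end{align*}
Let $B=\{f:\Vert f\Vert_{n+2}\leq2C_1\epsilon\}$. Using \ref{fact A}, choose $c\geq2C_1$ so that $\Vert f\Vert_{C^2}\leq c\epsilon$ on $B$. Take $\delta$ so small that $c\delta\leq\rho$ and $C_1(1+2C_1)\delta\leq\frac12$. Then $T$ is defined on $B$ and maps $B$ into itself.

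The set $B$ is convex and compact in $C^2$. Suppose that $f_j\to f$ in $C^2$ within $B$. As $\bh$ is continuous, $\Theta[f_j]\to\Theta[f]$ uniformly. Hence $Tf_j\to Tf$ in $L^2$, and then in $C^2$ by the compactness of $B$. So $T$ is continuous and has a fixed point, which solves $\Theta[f]=0$.
\end{proof}

\subsection{Uniqueness in the null hypersurface}
\begin{lemma}\label{lem uniqueness}
Let $f$ be the solution in lemma \ref{lem existence}. Every closed embedded marginally trapped $C^2$ surface $\Sigma'\subset\uH$ equals $\Sigma_f$.
\end{lemma}
\begin{proof}
Identify $\uH$ with $Q$. Suppose that $w=s-f(\vartheta)$ has a positive maximum $t_0$ on $\Sigma'$, attained at a point over $\vartheta_0$. The tangent plane of $\Sigma'$ at that point is $\ker\d w$. So near it, $\Sigma'$ is a graph $s=f'(\vartheta)$ with
\begin{align*}
f'=f+t_0,\qquad\d f'=\d f,\qquad\cn^2f'\leq\cn^2f\qquad\text{at }\vartheta_0.
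\end{align*}
By lemma \ref{lem incoming}, the expansion of $\Sigma'$ which vanishes is $\Theta[f']$. Set $\psi(t)=\Theta[f+t](\vartheta_0)$ for $0\leq t\leq t_0$. The Hessian enters \eqref{eqn Theta} only through $-\gamma^{ij}\cn^2_{ij}$, so
\begin{align*}
\psi(t_0)\leq\Theta[f'](\vartheta_0)=0=\psi(0).
\end{align*}

On the other hand, in formula \eqref{eqn formula} for $\psi(t)$ the factors $f_i$ and $\cn^2_{ij}f$ are $O(\delta)$ and independent of $t$. By proposition \ref{pro section}.a, $\bh$ is Lipschitz in $s$ with constant $C\delta$. Hence $\psi$ is Lipschitz, and by \eqref{eqn tau},
\begin{align*}
\frac{\d\psi}{\d t}=\partial_s\tau_S+O(\delta)\geq0.4-C\delta>0\qquad\text{almost everywhere}.
\end{align*}
This is a contradiction. A negative minimum of $w$ is excluded in the same way, with the inequalities reversed. Thus $\Sigma'\subset\Sigma_f$. Being open and closed in this sphere, $\Sigma'$ is all of it.
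\end{proof}

\subsection{The main theorem}
Proposition \ref{pro section} and lemmas \ref{lem incoming}, \ref{lem existence}, \ref{lem uniqueness} together prove the following.

\begin{theorem}\label{thm main}
Let $n\geq2$, $2<p<\infty$, or $n\geq3$, $1<p<\infty$. There are positive constants $\delta$ and $c$, depending only on $n,p$, with the following property. Let $g$ be an $\epsilon$-perturbation of $g_S$ on $M$, where $\epsilon\leq\delta$ and $c\epsilon<\kappa$. Let $\uf:\Sp\to(-\uk,\uk)$ satisfy $\Vert\d\uf\Vert_{n+1}\leq\delta$.

Then the incoming null hypersurface $\uH$ through $\{\us=\uf,\,s=0\}$ is a graph over all of $Q$, and it contains exactly one closed embedded marginally trapped $C^2$ surface. This surface is the section $s=f(\vartheta)$ for a function $f=\mathbf{s}(\uf)$ with
\begin{align*}
\Vert\mathbf{s}(\uf)\Vert_{n+2}\leq c\epsilon.
\end{align*}
Its future outgoing null expansion vanishes, and its future incoming null expansion is negative.
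\end{theorem}

\begin{remark}
Decrease $\delta$ so that $c\delta<\kappa$, and restore the scale $r_0$. The theorem then gives \cite[theorem 10.9]{L1}, with $\mathbf{s}$ as the parameterisation map, for the same exponents $n,p$ and the same $n+2$ derivatives of the metric. No bound on the mean value of $\uf$ is needed beyond the requirement that the initial section lie in $M$. Uniqueness, which is proved in \cite{L1} within the ball of radius $c\delta r_0$ in $\W^{n+2,p}$, holds here in the whole of $\uH$.
\end{remark}

\end{document}
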